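\documentclass[12pt,a4paper]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[ ]{On weak type (1,1) of discrete Hilbert transforms along sparse sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that the Hilbert transform along a sequence of integers with gaps tending to infinity is never of weak type (1,1). In the opposite direction, for every $\alpha>1$ we construct a sequence $a_n\sim n^\alpha$ of Banach density zero whose maximal Hilbert transform is of weak type (1,1).
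\end{abstract}
\maketitle

\section{Introduction and Statement of the Results.}

Let $a_1<a_2<\dots$ be positive integers. For $f\in\ell^1(\Z)$ put
\[
H_Nf(x)=\sum_{n\le N}\frac{f(x-a_n)-f(x+a_n)}{n},
\]
and let $Hf=\lim_NH_Nf$ and $H^*f=\sup_N|H_Nf|$.

For $a_n=[n^\alpha]$, $1<\alpha\le1.001$, these operators were studied by Paluszy\'nski and Zienkiewicz \cite{PZ1}, \cite{PZ2}, \cite{PZ3}. They proved uniform weak type (1,1) bounds when the summation is restricted to $M^\theta\le n\le M$ with $\theta>0$ fixed, and left the full sum open. Our first result settles this question for all sequences with growing gaps, with no arithmetic or Fourier analytic assumption. Let $\bar d$ denote the upper logarithmic density.

\begin{theorem}\label{neg}
If $a_{n+1}-a_n\to\infty$, or more generally if
\begin{equation}\label{gaps}
\inf_R\,\bar d\{n:a_{n+1}-a_n>R\}>0,
\end{equation}
then $H$ is not of weak type $(1,1)$.
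\end{theorem}

This covers $[n^\alpha]$ for every $\alpha>1$, the nonlinear polynomials and the primes. A sparse sequence can therefore satisfy the weak type estimate only if its terms form clusters. Our second result shows that such sequences exist at every polynomial rate of growth, and that the clusters can be thin.

\begin{theorem}\label{pos}
Let $\alpha>1$, $\frac12<\gamma<1$ and $\gamma\ge\frac1\alpha$. There is an increasing sequence of integers with $a_n/n^\alpha\to1$ such that
\begin{equation}\label{thin}
|\{n:a_n\in I\}|\le C|I|^\gamma\quad\text{for every interval }I\subset\Z,
\end{equation}
and $H^*$ is of weak type $(1,1)$.
\end{theorem}

For $\alpha<2$ we may take $\gamma=1/\alpha$, the least exponent compatible with the growth. For an invertible transformation $T$ preserving a probability measure, consider the series
\begin{equation}\label{erg}
\sum_{n\ge1}\frac{f(T^{a_n}x)-f(T^{-a_n}x)}n .
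\end{equation}

\begin{corollary}\label{cor}
Under \eqref{gaps}, for every ergodic $T$ on a nonatomic Lebesgue space there is $f\in L^1$ for which \eqref{erg} diverges on a set of positive measure. For the sequences constructed in Theorem \ref{pos}, the series \eqref{erg} converges almost everywhere for every $T$ and every $f\in L^1$.
\end{corollary}

Rosenblatt and Wierdl \cite{RW} conjectured that the pointwise ergodic theorem fails in $L^1$ along every sequence of Banach density zero. It does fail along the squares \cite{BM}, but Buczolich \cite{Bu} disproved the conjecture by a sequence with gaps tending to infinity. Further good sequences were found in \cite{UZ}, \cite{LV}, \cite{C2}, \cite{M}, \cite{KS}, \cite{BCK}. All these results concern averages. Corollary \ref{cor} answers the same question for the Hilbert transform: the conjectured failure occurs whenever the gaps tend to infinity, but Banach density zero does not force it. We know of no earlier sequence of Banach density zero for which $H$ is of weak type (1,1).

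In the proof of Theorem \ref{pos}, the division into a support estimate and an $\ell^2$ estimate follows \cite{C1}, \cite{UZ}, and the stopping time is in the spirit of \cite{STW}. The treatment of the truncations by positivity and Menshov's inequality is adapted from \cite{PZ3}.

\section{Definitions.}

We write $g(I)=\sum_{x\in I}g(x)$ and $\check g(x)=g(-x)$. A set is $R$-separated if its distinct points are at distance at least $R$. The rest of this section prepares the proof of Theorem \ref{pos}. There the constants $C$, $c$ and a sufficiently small $\eta>0$ depend only on $\alpha,\gamma$.

Divide $[0,4^n)$ into quarters, keep two of them chosen uniformly at random, and repeat independently in each interval kept. After $n$ steps we obtain a \emph{random Cantor set} $\rho$ of order $n$, which has $2^n$ points. For a finite set $E$ and for $g,g'\ge0$ define the capacity and the energy
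\[
c_n(E)=2^{-n}\,\E|E+\rho|,\qquad
\cE_n(g,g')=\sum_{i=0}^n2^{-i}\sum_{|I|=4^i}g(I)g'(I),
\]
where $I$ runs over 4-adic intervals. Put $\cE_n(g)=\cE_n(g,g)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{energy}
\cE_n(g)\le\cE_{n+1}(g)\le3\cE_n(g),\qquad \cE_n(g(x\pm\cdot))\le4\cE_n(g).
\end{equation}

Fix $0<\delta\le\frac18$ with $\frac12+3\delta\le\gamma$, and let
\[
\sigma=\tfrac12\min\big(\tfrac1\alpha,1-\tfrac1\alpha\big),\qquad
\beta=1-\tfrac1\alpha+\sigma(\tfrac12+2\delta),\qquad\theta=1+\sigma\delta .
\]
Then $2\sigma\le\beta<\beta\theta\le\beta+\sigma\delta\le1-\sigma$. We consider only $k\ge k_0$, with $k_0$ large. Define the integer $e(k)$ by $\theta^{e(k)}\le k<\theta^{e(k)+1}$, and put
\begin{gather*}
N_k=2^{k/\alpha},\qquad P_k=2^{\lceil\beta\theta^{e(k)+1}\rceil},\qquad L_k=4^{[\sigma k/2]},\\
n_k=[\delta\sigma k/2],\qquad r_k=4^{n_k},\\
W_k=\{x\in[2^k,2^{k+1}):\ x\bmod P_k\in[0,L_k)\}.
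\end{gather*}
Thus $r_k\approx L_k^\delta$, $L_k^2\le P_k\le2^{k+1}/L_k$, and $\omega_k=|W_k|/N_k$ satisfies
\begin{equation}\label{omega}
cL_k^{1/2-3\delta}\le\omega_k\le CL_k^{1/2-2\delta}.
\end{equation}
We denote by $\cD_k$ the family of 4-adic intervals of length $L_k$.

Choose an integer $h$ with $\theta^{1-h}\le\delta\sigma/4$, and divide the indices $k$ into $h$ \emph{classes} according to $e(k)\bmod h$. If $j<k$ are in the same class, then
\begin{equation}\label{class}
\text{either}\quad P_j=P_k\ \text{ and }\ k\le\theta j,\qquad\text{or}\quad 2^{j+2}\le r_k .
\end{equation}

Split $W_k$ into 4-adic intervals $Q=[x_Q,x_Q+r_k)$. Declare $Q$ \emph{active} with probability
\[
r_k^{1/2}\,\frac{P_k}{\alpha L_k}\,x_Q^{1/\alpha-1}\approx r_k^{1/2}/\omega_k ,
\]
which is less than 1 by \eqref{omega}. Attach to $Q$ a random Cantor set $\rho_Q$ of order $n_k$. All choices are independent. Let $A_k$ be the union of the sets $x_Q+\rho_Q$ over active $Q$, and define
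\begin{gather*}
\mu_Q=x_Q^{-1/\alpha}1_{A_k\cap Q},\qquad\nu_Q=\mu_Q-\E\mu_Q,\\
\mu_k=\sum_Q\mu_Q,\qquad\bar\mu_k=\E\mu_k,\qquad\nu_k=\mu_k-\bar\mu_k .
\end{gather*}
For $x\in Q$ we have
\begin{equation}\label{size}
\bar\mu_k(x)=\frac{P_k}{\alpha L_kx_Q}\le\frac1{|W_k|},\qquad|\nu_k(x)|\le\frac1{N_k},\qquad\E|\nu_k(x)|\le\frac2{|W_k|}.
\end{equation}
The normalized energies $\cQ_k=N_k^{-1}\cE_{n_k}$ satisfy, by \eqref{energy},
\begin{equation}\label{decay}
\cQ_j(g)\le2\cQ_{j+1}(g),\qquad\cQ_k(g)\le C2^{-\eta(k-j)}\cQ_j(g)\quad(j\le k).
\end{equation}
Finally, the local correlation of a function $F$ with $\nu_j$ is measured by the seminorm
\[
[F]_j=|W_j|\sum_{J\in\cD_j}\ \sup_{I\subset J,\ t\in\Z}\Big|\sum_{x\in I}F(x)\nu_j(x-t)\Big|,
\]
where $I$ runs over all subintervals of $J$.

\section{Lemmas.}

The first two lemmas serve Theorem \ref{neg}. Lemma \ref{sep} takes the place of a Fourier decay assumption. It is related to the regularity of $L^p$ multipliers, $p\ne2$, discovered by Lebedev and Olevskii \cite{LO}.

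\begin{lemma}\label{sep}
Suppose that convolution with $K$ is bounded on $\ell^p(\Z)$ for some $1<p<2$. For a finite set $S$ and $s\in S$ let
\[
\iota_S(s,t)=\sum_{s'\in S,\,s'\ne s}K(t+s-s').
\]
For all $t\in\Z$ and $\epsilon>0$ there is $R$ such that $\sum_{s\in S}|\iota_S(s,t)|^p\le\epsilon^p|S|$ whenever $S$ is $R$-separated.
\end{lemma}

\begin{proof}
Suppose not, and let $J$ be large. Choose sets $S_1,\dots,S_J$ violating the inequality, each separated by more than the sum of the diameters of the preceding ones. The sums $s_1+\dots+s_J$, $s\in\Omega=\prod S_i$, are then distinct. We give $\Omega$ the uniform probability and denote by $C_1$ the norm of the operator. For $U\subset\{1,\dots,J\}$ put
\[
u_U(s)=\sum_{s'\in\Omega:\ s'_i=s_i\text{ for }i\notin U}K\Big(t+\sum_i(s_i-s'_i)\Big).
\]
This is the value of $K*1_{\sum_{i\in U}S_i}$ at $t+\sum_{i\in U}s_i$, so $\|u_U\|_{L^p(\Omega)}\le C_1$.

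Let $q=\epsilon/(8C_1J)$ and
\[
v_j(s)=\sum_{s':\,s'_j\ne s_j}q^{|\{i\ne j:\ s'_i\ne s_i\}|}K\Big(t+\sum_i(s_i-s'_i)\Big).
\]
Then $v_j=\E(u_{U\cup\{j\}}-u_U)$, where $U$ contains each $i\ne j$ independently with probability $q$. The set $U$ is empty with probability at least $1-Jq$, and $u_{\{j\}}-u_\emptyset=\iota_{S_j}(s_j,t)$. Hence $\|v_j\|_{L^p(\Omega)}\ge\epsilon-4C_1Jq=\epsilon/2$.

Now keep each point of each $S_i$ independently with probability $q$, and let $f$ be the indicator of the sumset of the resulting sets. For $s\in\Omega$ consider the event that $s_j$ is deleted and all other $s_i$ are kept. It has probability $(1-q)q^{J-1}$. Conditioned on it, $K*f(t+\sum s_i)$ has mean $qv_j(s)$. For fixed $s$ these $J$ events are disjoint, so Jensen's inequality gives
\[
C_1^pq^J|\Omega|\ge\E\|K*f\|_p^p\ge|\Omega|\,J(1-q)q^{J-1}(q\epsilon/2)^p .
\]
Thus $Jq^{p-1}$ is bounded as $J\to\infty$. But it is a constant multiple of $J^{2-p}$.
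\end{proof}

\begin{lemma}\label{blocks}
Assume \eqref{gaps}, and let $K$ be the kernel of $H$. There are $b,D>0$ with the following property. For all $M\ge2$ and all $R$ there is a finite $R$-separated set $S\subset\{a_n\}$ such that
\[
\sum_{s\in S}K(s)\ge b\log M,\qquad |S|\max_{s\in S}K(s)\le M,
\]
and $K(s+t)=0$ for $s\in S$, $D<|t|\le R$.
\end{lemma}

\begin{proof}
By a diagonal argument there is a sequence of cutoffs along which every set $\{n:a_{n+1}-a_n>R\}$ has a logarithmic density $d_R$, and $d_R$ decreases to some $d>0$. All densities below are taken along this sequence. Fix $R_0$ with $d_{R_0}<5d/4$, and let $m=\lceil4/d\rceil$ and $D=mR_0$.

We may assume $R\ge R_0$. Cut the sequence into runs at the gaps larger than $R$, and label each run by its first index. The labels have density at least $d$. Runs with more than $m$ terms contribute at most $1/m\le d/4$. Among the others, those containing a gap in $(R_0,R]$ contribute at most $d_{R_0}-d_R\le d/4$. So the remaining labels have lower density at least $d/2$, and their runs have diameter at most $D$.

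Consequently, for infinitely many $i$, the sum of $1/n$ over the remaining labels $n\in(M^i,M^{i+1}]$ is at least $\frac d3\log M$. Take such an $i$ with $M^i>R$, and let $S$ consist of the corresponding $a_n$.
\end{proof}

We turn to the lemmas needed for Theorem \ref{pos}. The second part of the next one is a version of Lyons' theorem \cite{L}, proved by the first hitting argument of \cite{BPP}.

\begin{lemma}\label{cap}
Let $\rho$ be a random Cantor set of order $n$.
\begin{enumerate}[1.]
\item For $g\ge0$ we have $\E\|1_\rho*g\|_2^2\le4\cdot2^n\cE_n(g)$.
\item Every finite set $E$ carries a function $\varphi\ge0$ with $\|\varphi\|_1=c_n(E)$ and $\cE_n(\varphi)\le48\,c_n(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u,u'\in[0,4^n)$ let $d(u,u')$ be the length of the smallest 4-adic interval containing both points. We have $\cE_n(\delta_u,\delta_{u'})\le2d(u,u')^{-1/2}$, and
\begin{equation}\label{pair}
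\PP(u\in\rho)=2^{-n},\qquad\PP(u,u'\in\rho)=\tfrac23\,2^{-n}d(u,u')^{-1/2}\quad(u\ne u').
\end{equation}
Hence $\E(1_\rho*g(x))^2\le2^{-n}\sum_I|I|^{-1/2}g(x-I)^2$, where $I$ runs over the 4-adic subintervals of $[0,4^n)$. Since $\sum_xg(x-I)^2\le4|I|\sum_{|I'|=|I|}g(I')^2$, Statement 1 follows.

For $X\subset[0,4^n)$ let $\tau(u)$ be the probability that $u$ is the least point of $\rho\cap X$. Condition on this event, let $u'>u$, and let $I$ be the smallest 4-adic interval containing $u,u'$. The quarter of $I$ containing $u$ is kept. The event imposes no condition on the second kept quarter if that quarter lies to the right of $u$. By Bayes' formula, the quarter containing $u'$ is therefore kept with conditional probability at least $\frac13$, and the construction inside it is unaffected. So $u'\in\rho$ with conditional probability at least $\frac23d(u,u')^{-1/2}$. This is also true for $u'=u$. Thus
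\[
\sum_{u\le u'}\tau(u)d(u,u')^{-1/2}\le\tfrac32\,2^{-n},\qquad\text{whence}\qquad\cE_n(\tau)\le6\cdot2^{-n}\|\tau\|_1 .
\]

Let $\tau_x$ correspond to $X=(x-E)\cap[0,4^n)$, and put $\varphi(y)=2^{-n}\sum_x\tau_x(x-y)$. Since $\|\tau_x\|_1=\PP(x\in E+\rho)$, we have $\|\varphi\|_1=c_n(E)$. An interval of length at most $4^n$ meets the supports of at most $2\cdot4^n$ summands. The Cauchy--Schwarz inequality and \eqref{energy} now give $\cE_n(\varphi)\le8\sum_x\cE_n(\tau_x)\le48\,c_n(E)$.
\end{proof}

\begin{lemma}\label{select}
There is a realization of the sets $A_k$, $k\ge k_0$, with the following properties.
\begin{enumerate}[1.]
\item For every interval $I$ and every real $\xi$,
\[
|A_k\cap I|\le C|I|^\gamma,\qquad\Big|\sum_{x\in I}\nu_k(x)e^{i\xi x}\Big|\le C2^{-\eta k}.
\]
\item For every finite $E$ and every $g\ge0$,
\[
|E+A_k|\le CN_k\,c_{n_k}(E),\qquad\sum_{Q\subset W_k}\|\nu_Q*g\|_2^2\le C\cQ_k(g).
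\]
\item For every interval $I$ of length $L_k$ and every $t\in\Z$,
\[
\Big|\sum_{x\in I}\ \sum_{Q\ne Q'\subset W_k}\nu_Q(x)\nu_{Q'}(x-t)\Big|\le C2^{-\eta k}L_k|W_k|^{-2}.
\]
\item If $j<k$ are in the same class, then $[\nu_k]_j\le C2^{-\eta j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following consequence of Bernstein's inequality. Consider at most $2^{Ck}$ sums $Z=\sum Z_i$, each with independent mean zero terms satisfying $|Z_i|\le b$ and $\sum\E|Z_i|\le a$. Then
\begin{equation}\label{bern}
\E\max|Z|\le C'k(b+\sqrt{ab}).
\end{equation}
We first show that Statements 1--3 hold with probability tending to 1 as $k\to\infty$. In this part we omit the index $k$.

For the exponential sums apply \eqref{bern} with $b=r/N$, $a=2$ and $\xi$ in a grid of step $2^{-3k}$. The error made by passing to the grid is $O(2^{-k})$.

By Chernoff's inequality, simultaneously for all intervals $I$, the number of active $Q$ meeting $I$ is at most twice its mean plus $Ck$. For $r\le|I|\le2^k$ this and \eqref{omega} give
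\[
|A_k\cap I|\le C\big(kr^{1/2}+\min(|I|,L)/\omega+|I|N2^{-k}\big)\le C|I|^\gamma .
\]
For $|I|\le r$ we always have $|A_k\cap I|\le C|I|^{1/2}$. This proves Statement 1.

Consider the events $\{\rho\cap X\ne\emptyset\}$, $\emptyset\ne X\subset[0,r)$, and $\{u,u'\in\rho\}$. There are at most $2^r+r^2$ of them, and by \eqref{pair} each has probability at least $c/r$. For such an event $\mathcal A$, the number of active $Q$ with $\rho_Q\in\mathcal A$ has mean comparable to $Nr^{-1/2}\PP(\mathcal A)$. It exceeds twice its mean with probability at most $\exp(-cNr^{-3/2})$. Since $r^4\le N$, with high probability this happens for no $\mathcal A$. Summing over the sets $X=(x-E)\cap[0,r)$, and over the pairs $u,u'$, we get
\begin{gather*}
\sum_{Q\text{ active}}|E+\rho_Q|\le CNr^{-1/2}\,\E|E+\rho|,\\
\sum_Q\|\mu_Q*g\|_2^2\le CN^{-1}r^{-1/2}\,\E\|1_\rho*g\|_2^2 .
\end{gather*}
By Jensen's inequality the second bound also holds with $\E\mu_Q$ in place of $\mu_Q$. Lemma \ref{cap} now gives Statement 2.

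In Statement 3, for fixed $t$, each $Q$ takes part in at most four pairs $(Q,Q')$ whose term can be nonzero. So these pairs split into seven families of disjoint pairs (compare \cite{LV}). Within one family the terms are independent and have mean zero. By \eqref{size} and \eqref{omega} we can apply \eqref{bern} with $a=4L|W|^{-2}$ and $b=rN^{-2}\le CL^{-3\delta}a$. Statement 3 follows.

Now let $j<k$ be in the same class, and let $X_{jk}$ be the number of $J\in\cD_j$ meeting $A_k$. We claim that
\[
\E X_{jk}\le CN_kL_j^{-1/2}.
\]
In the first case of \eqref{class}, $X_{jk}\le N_k\omega_k/L_j$, and $\omega_k\le CL_j^{1/2}$ because $\theta(\frac12-2\delta)\le\frac12$. In the second case each such $J$ contains exactly $L_j^{1/2}$ points of $A_k$. This proves the claim.

Condition on $A_k$. For each such $J$ apply \eqref{bern} to the randomness of $A_j$, with $b=r_j/(N_jN_k)$ and $a=2\mu_k(J)/|W_j|$. Only $2^{Cj}$ pairs $(I,t)$ are relevant. Summing over $J$ and using the Cauchy--Schwarz inequality we obtain
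\[
\E[\mu_k]_j\le Cj(z+\sqrt z),\qquad z=r_j\omega_jN_k^{-1}\,\E X_{jk}\le CL_j^{-\delta}.
\]

Let $Y_j$ be the supremum of $\E([\mu_k]_j\mid A_j)$ over all $k>j$ in the class of $j$. The first case of \eqref{class} involves $O(j)$ values of $k$. In the second case $A_k\cap J$, conditioned to be nonempty, is a translate of a random Cantor set in $[0,L_j)$. Hence $\E([\mu_k]_j\mid A_j)/\|\bar\mu_k\|_1$ is the same for all these $k$, and $\|\bar\mu_k\|_1\approx1$. It follows that $\E Y_j\le Cj^2L_j^{-\delta/2}\le2^{-3\eta j}$.

We choose the sets $A_k$ successively, so that Statements 1--3 hold, $Y_k\le2^{-2\eta k}$, and
\[
\sum_j2^{\eta j}[\mu_k]_j\le C,
\]
where $j$ runs over the earlier indices in the class of $k$. Given the previous choices, this sum has mean at most $\sum_j2^{-\eta j}$. So for $C$ large all the requirements hold together with positive probability. Finally $[\bar\mu_k]_j\le Y_j$ by Jensen's inequality, and Statement 4 follows.
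\end{proof}

From now on the realization is fixed, and $\cK$ denotes one class. The next lemma is the main estimate.

\begin{lemma}\label{rough}
Let $s\ge1$. Let $g_k\ge0$, $k\in\cK$, $k\ge s$, be finitely many finitely supported functions with $\cQ_k(g_k)\le C2^{-\eta s}\|g_k\|_1$, and let $G=\sum_k\|g_k\|_1$. Then
\[
\Big|\Big\{\sup_m\Big|\sum_{k\le m}\nu_k*g_k\Big|>C2^{-\eta s/8}\Big\}\Big|\le C2^{-\eta s/8}G .
\]
The same holds with $\check\nu_k$ in place of $\nu_k$.
\end{lemma}

\begin{proof}
The last assertion follows by reflection and \eqref{energy}. It suffices to treat the sums over $k\ge m$. Put $u_k=\nu_k*g_k$, $\Lambda=2^{\eta s/2}$ and, for $x\in J\in\cD_k$,
\[
v_k(x)=|W_k|^{-1}g_k(J-W_k).
\]
The function $v_k$ is constant on the intervals of $\cD_k$, and $\|v_k\|_1\le2\|g_k\|_1$. By \eqref{size},
\begin{equation}\label{lower}
u_k\ge-\bar\mu_k*g_k\ge-v_k .
\end{equation}

Let $w_k$ be any functions with $|w_k|\le1$ which are constant on the intervals of $\cD_k$ and vanish where $v_k>\Lambda$. We claim that
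\begin{equation}\label{orth}
\sum_k\|w_ku_k\|_2^2+\Big\|\sum_kw_ku_k\Big\|_2^2\le C2^{-\eta s/2}G .
\end{equation}
Expand $u_k^2$ on each $J\in\cD_k$. Only the values of $g_k$ on $J-W_k$ contribute. Statements 2 and 3 of Lemma \ref{select} therefore give
\[
\|w_ku_k\|_2^2\le C\cQ_k(g_k)+C2^{-\eta k}\|w_kv_k\|_2^2\le C2^{-\eta s}\Lambda\|g_k\|_1 .
\]
If $j<k$, then $w_jw_k$ is constant on each $J\in\cD_j$, and it vanishes there unless $g_j(J-W_j)\le\Lambda|W_j|$. Hence
\begin{align*}
|\langle w_ku_k,w_ju_j\rangle|
&\le\Lambda|W_j|\sum_yg_k(y)\sum_{J\in\cD_j}\sup_t\Big|\sum_{x\in J-y}\nu_k(x)\nu_j(x-t)\Big|\\
&\le2\Lambda\,[\nu_k]_j\,\|g_k\|_1\le C2^{-\eta j}\Lambda\|g_k\|_1 .
\end{align*}
Summation over $k>j\ge s$ proves \eqref{orth}.

Let $V_k=\sum_{j\ge k}v_j$ and $i_k=\lceil2^sV_k\rceil$. These functions are also constant on the intervals of $\cD_k$. For $0\le i\le\lceil2^s\Lambda\rceil$ define
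\[
U_i=\sum_k1_{\{i_k=i,\ V_k\le\Lambda\}}u_k,\qquad U^*=\max_i\Big|\sum_{i'\le i}U_{i'}\Big| .
\]
Every sum $\sum_i\pm U_i$ has the form considered in \eqref{orth}. Averaging over signs constant on blocks, we get $\sum_B\|\sum_{i\in B}U_i\|_2^2\le C2^{-\eta s/2}G$, where $B$ runs over the dyadic blocks of any one length. An initial segment of indices is a union of dyadic blocks of distinct lengths, and there are $O(s)$ lengths. So
\begin{equation}\label{menshov}
\|U^*\|_2^2\le Cs^22^{-\eta s/2}G .
\end{equation}

The set where $\sum_kv_k>\Lambda$ has at most $2G/\Lambda$ points. Fix a point outside it and an index $m$. The indices $k$ with $i_k=i_m$ are consecutive in $\cK$. Let $k^*$ be the largest of them. The sum of $v_k$ over the others is at most $2^{-s}$, so \eqref{lower} gives
\[
u_{k^*}-2^{-s}\le\sum_{m\le k\le k^*}u_k\le U_{i_m}+2^{-s}.
\]
Also $\sum_{k>k^*}u_k=\sum_{i<i_m}U_i$. Consequently
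\[
\Big|\sum_{k\ge m}u_k\Big|\le3U^*+\sup_k1_{\{V_k\le\Lambda\}}|u_k|+2^{-s}.
\]
The lemma follows from \eqref{orth}, \eqref{menshov} and Chebyshev's inequality.
\end{proof}

It remains to consider the odd kernels $\kappa_k(x)=\bar\mu_k(x)-\bar\mu_k(-x)$. Within one class they form a Calder\'on--Zygmund kernel with respect to a nested family of two-dimensional progressions.

\begin{lemma}\label{smooth}
Let $f=\sum_jf_j$ be a finite sum of finitely supported nonnegative functions, and let $F_k=\sum_{j<k}f_j$. Then
\[
\Big|\Big\{\sup_m\Big|\sum_{k\in\cK,\,k\le m}\kappa_k*F_k\Big|+\sup_{k\in\cK}|\kappa_k|*f>C\Big\}\Big|\le C\|f\|_1 .
\]
\end{lemma}

\begin{proof}
The indices of all kernels are in $\cK$. We may restrict the sums to a finite range and estimate their tails. The sets
\[
B_k=\{u+P_kv:\ |u|\le L_k,\ |v|\le2^{k+1}/P_k\}
\]
are symmetric and contain $W_k$. They increase by \eqref{class}, and $|B_k+B_k+B_k|\le C|W_k|$. By Vitali's argument, $\cM\psi=\sup_k|B_k|^{-1}1_{B_k}*|\psi|$ is of weak type (1,1), hence bounded on $\ell^p$ for $p>1$. Since $|\kappa_k|*f\le C\cM f$, this takes care of the second supremum.

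By \eqref{size}, translation by $u+P_kv$ changes $\bar\mu_k$ by at most $2|u|/L_k+2|v|P_k2^{-k}$ in $\ell^1$. In both cases of \eqref{class} this yields
\begin{equation}\label{reg}
\|\bar\mu_k(\cdot-y)-\bar\mu_k\|_1\le C2^{-\eta(k-j)}\qquad(y\in B_j,\ j\le k).
\end{equation}
Hence $\|\kappa_j*\kappa_k\|_1\le C2^{-\eta|k-j|}$, and convolution with $\sum\kappa_k$ is bounded on $\ell^2$ by the Cotlar--Stein lemma.

For the truncations we argue as in \cite{DR}. Let $\phi_m=\bar\mu_m/\|\bar\mu_m\|_1$ and $R_{m,k}=1_{k>m}\kappa_k-\phi_m*\kappa_k$. By \eqref{reg}, $\|R_{m,k}\|_1\le C2^{-\eta|k-m|}$. For any functions $G_k$,
\begin{equation}\label{cotlar}
\sum_{k>m}\kappa_k*G_k=\phi_m*\sum_k\kappa_k*G_k+\sum_kR_{m,k}*G_k .
\end{equation}
For fixed $i$, the operator $\sup_m|R_{m,m+i}*\psi|$ has norm $O(2^{-\eta|i|})$ on $\ell^\infty$. It is dominated by $C(\cM+\cM^2)\psi$, so it has norm $O(1)$ on $\ell^{3/2}$. By interpolation its $\ell^2$ norm is summable in $i$. Taking $G_k=\psi$ in \eqref{cotlar} we get
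\begin{equation}\label{max2}
\Big\|\sup_m\Big|\sum_{k>m}\kappa_k*\psi\Big|\,\Big\|_2\le C\|\psi\|_2 .
\end{equation}

We next define the cubes. The sets of positions $\Delta_k=[0,\log_2L_k)\cup[\log_2P_k,k)$ increase with $k\in\cK$. Complete them to a chain starting from $\emptyset$, by adding at each step the lowest missing element of the next $\Delta_k$. Each set $\Delta$ of the chain is a union of at most two intervals. A cube of type $\Delta$ is a set of all integers with prescribed binary (2-adic) digits outside $\Delta$. It is a progression of dimension at most two, and it is a half of a cube of the next type.

Take the maximal cubes $\Gamma$ on which the average of $f$ exceeds 1. Then $\sum|\Gamma|\le\|f\|_1$. Write $f_j=g_j+\sum_\Gamma b_{j,\Gamma}$, where $g_j$ is obtained by averaging $f_j$ on each $\Gamma$. The function $g=\sum g_j$ satisfies $g\le2$ and $\|g\|_1=\|f\|_1$.

Let $\Gamma$ have type $\Delta$. The union of the sets $\Gamma+B_k$ with $\Delta_k\subset\Delta$ lies in the sum of $\Gamma$ and four copies of $\Gamma-\Gamma$. So it has at most $C|\Gamma|$ points, and we discard it. If $k'$ is the first of the other indices, then $\Gamma-\Gamma\subset B_{k'}$, and \eqref{reg} gives $\sum_{k\ge k'}\|\kappa_k*b_{j,\Gamma}\|_1\le C\|b_{j,\Gamma}\|_1$. Since $\sum_{j,\Gamma}\|b_{j,\Gamma}\|_1\le2\|f\|_1$, this disposes of the functions $b_{j,\Gamma}$.

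Finally let $G_k=\sum_{j<k}g_j$ and
\[
\Phi=\sum_k\kappa_k*G_k=\sum_j\Big(\sum_{k>j}\kappa_k\Big)*g_j .
\]
By duality and \eqref{max2}, $\|\Phi\|_2^2\le C\|g\|_2^2\le C\|f\|_1$. As $0\le G_k\le2$, the identity \eqref{cotlar} gives $|\sum_{k>m}\kappa_k*G_k|\le C\cM\Phi+C$. Chebyshev's inequality completes the proof.
\end{proof}

\section{Proof of Theorem \ref{neg}.}

Suppose that $Hf=K*f$ is of weak type (1,1). We have $K\in\ell^2$. For $f=e^{i\xi x}1_{[0,n)}$, Plancherel's theorem gives
\[
\frac1n\sum_{0\le x<n}\int_0^{2\pi}|e^{-i\xi x}Hf(x)-\hat K(\xi)|^2\,d\xi\to0\qquad(n\to\infty).
\]
Pass to a subsequence along which the average over $x$ tends to 0 for almost every $\xi$. The weak type inequality then shows that $\hat K\in L^\infty$. By interpolation $H$ is bounded on $\ell^{3/2}$, so Lemma \ref{sep} applies.

Let $M$ be a large integer and $J=M^2$. We choose successively sets $S_1,\dots,S_J$ as in Lemma \ref{blocks}, with parameters $M$ and $R_j$. Put $\Sigma_j=\sum_{l<j}\max S_l$. We take $R_j>\Sigma_j+D$, and so large that Lemma \ref{sep} gives
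\begin{equation}\label{small}
\frac1{|S_j|}\sum_{s\in S_j}|\iota_{S_j}(s,t)|\le\Big(j\prod_{l<j}|S_l|\Big)^{-1}\qquad(|t|\le\Sigma_j).
\end{equation}
The sums $y=s_1+\dots+s_J$, $s\in\Omega=\prod S_l$, are distinct. We give $\Omega$ the uniform probability. The function
\[
f=\sum_{i=1}^J|S_i|\,1_{\sum_{l\ne i}S_l}
\]
has $\|f\|_1=J|\Omega|$, and
\[
Hf(y)=\sum_{i=1}^J|S_i|\sum_{(s'_l)_{l\ne i}}K\Big(s_i+\sum_{l\ne i}(s_l-s'_l)\Big).
\]

The terms with all $s'_l=s_l$ add up to $Z=\sum_i|S_i|K(s_i)$. This is a sum of independent variables with values in $[0,M]$. Its mean is at least $bJ\log M$, and its variance is at most $JM^2=J^2$.

For any other term, let $j$ be the largest index with $s'_j\ne s_j$. If $j<i$, the argument of $K$ is $s_i+t$ with $D<R_j-\Sigma_j\le|t|\le\Sigma_i<R_i$, and the term vanishes. If $j>i$, summation over $s'_j$ produces $\iota_{S_j}(s_j,t)$. Here $|t|\le\Sigma_j$, and $t$ involves only coordinates with indices below $j$. By \eqref{small}, all terms with a given $j$ together have $L^1(\Omega)$ norm at most 1. Hence $\|Hf-Z\|_{L^1(\Omega)}\le J$.

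By Chebyshev's inequality, $Hf\ge J(b\log M-8)$ at no fewer than $|\Omega|/2$ points. So the weak type constant of $H$ is at least $\frac12(b\log M-8)$. Since $M$ is arbitrary, this is a contradiction. \qed

\section{Proof of Theorem \ref{pos}.}

Let $(a_n)$ enumerate $A=\bigcup_{k\ge k_0}A_k$ in increasing order. For $2^k\le x\le2^{k+1}$, Statement 1 of Lemma \ref{select} with $\xi=0$, summation by parts and \eqref{size} give
\[
|A_k\cap[2^k,x)|=x^{1/\alpha}-2^{k/\alpha}+O(2^{-\eta k}N_k).
\]
Therefore $|A\cap[1,x]|=x^{1/\alpha}(1+O(x^{-\eta}))$, and $a_n/n^\alpha\to1$. An interval $I$ meets at most two sets $A_k$ with $2^k>|I|$, and the sets with $2^k\le|I|$ have $O(|I|^{1/\alpha})$ points in total. This proves \eqref{thin}.

The same asymptotics shows that $\mu_k$ differs from $\sum_{a_n\in A_k}n^{-1}\delta_{a_n}$ by $O(2^{-\eta k})$ in $\ell^1$. Thus for $f\ge0$,
\begin{equation}\label{reduce}
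H^*f\le\sup_m\Big|\sum_{k\le m}(\mu_k-\check\mu_k)*f\Big|+\sup_k(\mu_k+\check\mu_k)*f+\psi*f
\end{equation}
with a fixed $\psi\in\ell^1$. By homogeneity and approximation, it suffices to show that $|\{H^*f>C\}|\le C\|f\|_1$ for finitely supported $f\ge0$.

\medskip\noindent{\bf The decomposition.}
For large $j$ we have $\cQ_j(f1_E)\le f(E)$ for all $E$, and we put $E_j=\emptyset$. We then go down to $j=k_0$, and at each step choose a set $E_j$ maximizing
\[
\cQ_j(f1_E)-f(E),\qquad E\subset\operatorname{supp}f\setminus\bigcup_{i>j}E_i .
\]
Let $E_{k_0-1}$ be the rest of the support, and let $f_j=f1_{E_j}$. Neither adding $E_j$ to $E_{j+1}$ nor removing a point from $E_j$ can improve the respective maximum. The forms $\cQ_j$ have nonnegative kernels, so
\begin{align}
\cQ_{j+1}(f_j)&\le\|f_j\|_1&&(j\ge k_0-1),\label{up}\\
\cQ_j(f_j,\delta_x)&\ge\tfrac12&&(x\in E_j,\ j\ge k_0).\label{down}
\end{align}

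\medskip\noindent{\bf The exceptional set.}
Let $k_0\le k\le j$. Let $\varphi$ be given by Lemma \ref{cap} for $E=E_j$ and $n=n_k$, and write $a=c_{n_k}(E_j)$. By \eqref{down}, the Cauchy--Schwarz inequality, \eqref{up} and \eqref{decay},
\[
\tfrac14a^2\le\cQ_j(f_j,\varphi)^2\le\cQ_j(f_j)\cQ_j(\varphi)\le C\|f_j\|_1\,2^{-\eta(j-k)}N_k^{-1}a .
\]
Statement 2 of Lemma \ref{select} now gives $|E_j+A_k|\le C2^{-\eta(j-k)}\|f_j\|_1$. The same bound holds for $|E_j-A_k|$: apply Lemma \ref{cap} to $-E_j$, reflect $\varphi$, and use \eqref{energy}. Hence
\[
X=\bigcup_{k\le j}\big((E_j+A_k)\cup(E_j-A_k)\big)\qquad\text{satisfies}\qquad|X|\le C\|f\|_1 .
\]

\medskip\noindent{\bf The remaining part.}
Outside $X$ we have $\mu_k*f=\mu_k*F_k$ and $\check\mu_k*f=\check\mu_k*F_k$, where
\[
F_k=\sum_{j<k}f_j=\sum_{s\ge1}f_{k-s}
\]
and $f_j=0$ for $j<k_0-1$. Substitute this and $\mu_k=\bar\mu_k+\nu_k$ in \eqref{reduce}, and split the indices $k$ into the $h$ classes. The terms containing $\bar\mu_k$ are estimated by Lemma \ref{smooth}. Those containing $\nu_k$ are bounded by
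\[
3\sum_{\cK}\sum_{s\ge1}\sup_m\Big|\sum_{k\in\cK,\,k\le m}\nu_k*f_{k-s}\Big|
\]
plus the same expression with $\check\nu_k$. Only $k\ge s$ occur here. By \eqref{up} and \eqref{decay} we have $\cQ_k(f_{k-s})\le C2^{-\eta s}\|f_{k-s}\|_1$, and also $\sum_k\|f_{k-s}\|_1\le\|f\|_1$. So Lemma \ref{rough} applies for each $s$. Both its thresholds and the sizes of its exceptional sets are summable in $s$, and the theorem follows. \qed

\medskip\noindent{\bf Remark.}
The condition $\gamma>\frac12$ is used in Statements 3 and 4 of Lemma \ref{select}. We do not know whether Theorem \ref{pos} holds with $\gamma=1/\alpha$ when $\alpha\ge2$.

\begin{proof}[Proof of Corollary \ref{cor}]
We use the Stein--Sawyer principle \cite{S}: if a sequence of bounded operators on $L^1$ of a probability space commutes with an ergodic transformation, and its maximal function is finite almost everywhere for each $f\in L^1$, then the maximal function is of weak type (1,1). If \eqref{erg} converged almost everywhere for all $f\in L^1$, this would apply to its partial sums. By Rokhlin's lemma $H^*$ would then be of weak type (1,1) on $\Z$. Under \eqref{gaps} this contradicts Theorem \ref{neg}.

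For the second assertion, Theorem \ref{pos} and Calder\'on's transference principle \cite{Ca} give the weak type maximal inequality for \eqref{erg}. It remains to find a dense class on which the series converges. Invariant functions contribute zero, so it suffices to take $f=g-g\circ T$ with $g$ bounded. For every interval $I$, summation by parts gives
\[
\Big|\sum_{y\in I}\bar\mu_k(y)f(T^{\pm y}x)\Big|\le C\|g\|_\infty/L_k .
\]
Cut $[2^k,2^{k+1})$ into about $2^{\eta k/2}$ intervals of comparable length. By \eqref{size} and Statement 1 of Lemma \ref{select}, each of them has $(\mu_k+\bar\mu_k)$-mass $O(2^{-\eta k/2})$. Applying the same statement and the spectral theorem on each of these intervals, we obtain
\[
\Big\|\sup_I\Big|\sum_{y\in I}\nu_k(y)f\circ T^{\pm y}\Big|\,\Big\|_{L^2}\le C2^{-\eta k/2}\|f\|_\infty .
\]
Both bounds are summable in $k$, and so is the error made in replacing the weights $1/n$ by $\mu_k$. Hence \eqref{erg} converges almost everywhere.
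\end{proof}

\end{document}
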